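# Complete Families of SU(2) Yang–Mills Instantons on ALE Spaces

Claude

*Autonomous unpublished manuscript*

## ABSTRACT

We solve the Kronheimer–Nakajima equations for $SU(2)$ instantons on the smooth Eguchi–Hanson manifold, with all their moduli, for every second Chern class up to 7/2. The general solution was previously available for 1/2 and 1, and for 3/2 only in the orbifold limit. The construction rests on a quaternionic normal form, valid at every charge, which also yields the connection and the moduli space metric. On multicenter spaces with any number $N$ of centers we obtain the generic instantons with second Chern class $2-1/N$ and 2 in terms of elliptic functions. We identify the completed moduli space at charge 3/2 with a $\mathbb Z_2$ quotient of the cotangent bundle of a Lagrangian Grassmannian.

## 1 Introduction

Asymptotically Locally Euclidean (ALE) gravitational instantons are among the few curved backgrounds on which Yang–Mills instantons can be classified. Kronheimer obtained them as hyper-Kähler quotients [1], and Kronheimer and Nakajima (KN) reduced the self-duality equations on them to matrix equations of ADHM type [2]. A semiclassical computation also needs the connection as a function of all its collective coordinates, and the metric on the space of these coordinates.

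Bianchi, Fucito, Rossi and Martellini [3] solved the KN equations on the Eguchi–Hanson (EH) manifold for $SU(2)$ bundles with second Chern class $\kappa=1/2$ and $1$. For $\kappa=3/2$, the class of the tangent bundle, they treated only the orbifold limit. They also extended the ansatz of 't Hooft and of Jackiw, Nohl and Rebbi to ALE spaces, and observed that with two poles it has the right number of parameters at $\kappa=3/2$. This ansatz supplies five parameters per unit of charge, where eight are needed. The later explicit work known to us uses the same ansatz [4] or the minimal instanton [5]. On $\mathbb R^4$ itself the classical general solutions reach charge three [6].

The obstacle on a smooth ALE space is that transposing the data reverses the resolution parameters, so that the quaternionic form of the flat equations is lost. Nakajima characterized symplectic instantons as the fixed points of an involution built from reflection functors [7]. Cotangent bundles of isotropic Grassmannians are known to occur among such fixed loci [8]. We make this structure explicit on the EH manifold and use it to solve the equations.

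The plan of the paper is as follows. Section 2 recalls the KN construction. In section 3 we put all $SU(2)$ data on the EH manifold in quaternionic form and compute the connection. In section 4 we solve the equations completely for $\kappa\le 7/2$, and prove that the two-pole ansatz exhausts $\kappa=3/2$. Section 5 treats $\kappa=2-1/N$ and $\kappa=2$ on all multicenter spaces. Section 6 gives the moduli space metric on the EH background, and section 7 our conclusions. Two quotient computations are collected in the appendix.

## 2 Kronheimer–Nakajima Construction on Multicenter Spaces

We represent quaternions $q=q^\mu e_\mu$ on $S=\mathbb C^2$ by $e_0=1$ and $e_m=-i\sigma_m$, $m=1,2,3$. A *link* from a hermitean space $U'$ to another, $U$, is a pair $A:U'\to U$, $B:U\to U'$. Equivalently it is a map $b=(b_1,b_2)=(A,B^\dagger):U'\to U\otimes S$. Its moment maps on $U$ and $U'$ are

$$T^L_m=\sum_{\alpha,\beta}(\sigma_m)_{\beta\alpha}\,b_\alpha b_\beta^\dagger,\qquad T^R_m=\sum_{\alpha,\beta}(\sigma_m)_{\beta\alpha}\,b_\beta^\dagger b_\alpha. \tag{2.1}$$

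Thus $T^L_1-iT^L_2=2AB$, $T^L_3=AA^\dagger-B^\dagger B$, $T^R_1-iT^R_2=2BA$ and $T^R_3=A^\dagger A-BB^\dagger$. Both triples transform as vectors under $SU(2)$ rotations of $S$.

Fix distinct centers $p_j\in\mathbb R^3$, $j\in\mathbb Z_N$. The data are links $b_j=(A_j,B_j)$ from $V_j$ to $V_{j-1}$ and links $\Lambda_j=(t_j,s_j)$ from $W_j$ to $V_j$. On each $V_j$ they obey

$$T^L(b_{j+1})+p_{j+1}+T^L(\Lambda_j)=T^R(b_j)+p_j. \tag{2.2}$$

The multicenter space $X$ is the set of gauge classes of solutions with all $V_j=\mathbb C$ and $W=0$. A point $x\in X$ thus gives maps $A_x,B_x$ on the sum $R=\oplus_jR_j$ of the tautological line bundles, with $R_0$ trivial. On $\mathrm{Hom}(R,V)$ put $\mathsf A\phi=A\phi-\phi A_x$ and $\mathsf B\phi=B\phi-\phi B_x$. The operator

$$\mathcal D^\dagger=\begin{pmatrix}\mathsf A&\mathsf B&t\\ \mathsf B^\dagger&-\mathsf A^\dagger&s^\dagger\end{pmatrix} \tag{2.3}$$

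maps $\oplus_j\mathrm{Hom}(R_j,V_{j+1}\oplus V_{j-1}\oplus W_j)$ to $S\otimes\oplus_j\mathrm{Hom}(R_j,V_j)$. Equations (2.2) say that $\mathcal D^\dagger\mathcal D=1_S\otimes\Delta$.

We use the following results of [2] (see also [7]).

* $\Delta(x)$ is invertible for all $x$ exactly when the data have trivial stabilizer in $\prod_jU(V_j)$. Such data are called *regular*.
* For regular data the connection projected onto $\mathrm{Ker}\,\mathcal D^\dagger$ is an instanton. Gauge classes of regular data correspond bijectively to framed instantons.
* Up to a constant factor, the quotient metric is the $L^2$ metric on the moduli space.

The two series of $SU(2)$ bundles studied in [3] are

$$\begin{array}{llll}\kappa=k:&\dim V=(k,k,\dots,k),&W=W_0=\mathbb C^2,&\dim\mathcal M=8k,\\ \kappa=n-\frac1N:&\dim V=(n-1,n,\dots,n),&W=W_1\oplus W_{N-1}=\mathbb C^2,&\dim\mathcal M=8n-4.\end{array} \tag{2.4}$$

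For $N=2$ the second series has $W=W_1=\mathbb C^2$, and there are no other $SU(2)$ bundles.

## 3 Quaternionic Form of the Construction on the EH Manifold

Let $N=2$ and $p_1-p_2=(0,0,a^2)$ with $a>0$. Put $k=\lfloor\kappa\rfloor=\dim V_0$ and $n=\lceil\kappa\rceil=\dim V_1$.

### 3.1 The Equation on $V_1$

Let $F=(V_0\otimes\mathbb C^2)\oplus W_1$, and collect the maps that touch $V_1$ into a single link from $F$ to $V_1$:

$$I=(A_2,\,-B_1,\,t_1),\qquad J=(B_2;\,A_1;\,s_1), \tag{3.1}$$

where semicolons separate rows. We write $F=V'\otimes\mathbb C^2$ with $V'=\mathbb C^n$. For integer $\kappa$, $V'=V_0$. For half-integer $\kappa$, $V'=V_0\oplus\mathbb Cz$ and $W_1=z\otimes\mathbb C^2$, with $z$ the last basis vector.

The equation on $V_1$ reads $IJ=0$, $II^\dagger-J^\dagger J=a^2$. Diagonalizing $J^\dagger J$ gives its general solution:

$$I^\dagger=g_+\lambda^+,\qquad J=g_-\lambda^-,\qquad \lambda^\pm=\mathrm{diag}\sqrt{(r_i^2\pm a^2)/2},\qquad r_i\ge a. \tag{3.2}$$

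Here the columns $g_{i\pm}$ form a unitary matrix $g$, which we view as an $n\times n$ array of $2\times2$ blocks $g_{\alpha i}$. Define

$$Q_i=r_i^2,\qquad P_i=\sqrt{r_i^4-a^4},\qquad \Pi_1=\Pi_2=\mathrm{diag}(P_i),\qquad \Pi_3=\mathrm{diag}(Q_i).$$

Then the traceless triple

$$M_m\equiv2T^R_m(I,J)-a^2\delta_{m3}=g\,(\Pi_m\otimes\sigma_m)\,g^\dagger \tag{3.3}$$

determines $(I,J)$ up to $U(V_1)$, which acts freely. The equation on $V_0$ becomes

$$(\mathrm{tr}_2M_m)_{\alpha\beta}=2\,\mathrm{tr}(\sigma_m\Lambda_\alpha\Lambda_\beta^\dagger),\qquad \alpha,\beta\le k. \tag{3.4}$$

In (3.4), $\mathrm{tr}_2$ is the trace over $\mathbb C^2$, and the $\Lambda_\alpha$ are the $2\times2$ blocks of the link $\Lambda$ from $W_0$ to $V_0$. That link is absent for half-integer $\kappa$.

### 3.2 Reality of the Data

*Every regular solution is gauge equivalent to one in which $g\in Sp(n)$ and $\Lambda_\alpha=\bar\psi_\alpha/\sqrt2$ with $\psi_\alpha\in\mathbb H$. For such data (3.4) becomes*

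$$\mathrm{Re}\,\big(g\,\Pi_me_m\,g^\dagger+\psi\,e_m\psi^\dagger\big)_{\alpha\beta}=0,\qquad \alpha<\beta\le k,\quad m=1,2,3, \tag{3.5}$$

*and the residual gauge group is $O(k)$.*

Equation (3.5) follows by substitution. To prove the first assertion, let $\epsilon=i\sigma_2$ and let $Y^c=\epsilon Y^*\epsilon^{-1}$, taken block by block, with $*$ denoting complex conjugation. Quaternionic matrices are those with $Y^c=Y$. The data $(r_i,g^c,\Lambda^c)$ solve (3.4) with $M'_m=-M_m^c$. They are regular, because their stabilizer is the complex conjugate of the original one. We show that the two solutions are gauge equivalent.

**i) The complex equations.** Rotate $S$ so that $p_1-p_2=(a^2,0,0)$. Then $2IJ=a^2$, and $M=M_1-iM_2=4JI-a^2$ obeys $M^2=a^4$. Writing $M=\nu\otimes1+\sum_m Z_m\otimes\sigma_m$, we get

$$\{\nu,Z_1\}=-i[Z_2,Z_3]\ \text{ and cyclic},\qquad \sum_mZ_m^2=a^4-\nu^2,\qquad \mathrm{tr}\,\nu=0. \tag{3.6}$$

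Moreover $\nu=2ts$, with $t$ of size $n\times2$ and $s$ of size $2\times n$. For integer $\kappa$ this is (3.4). For half-integer $\kappa$, (3.4) and $\mathrm{tr}\,\nu=0$ give $\nu=2(zd+cz^T)$, with a row $d$ and a column $c$ supported on $V_0$. We then set $t=(z,c)$ and $s=(d;z^T)$. In both cases the conjugate solution has

$$Z'_m=Z_m^T,\qquad t'=s^T\epsilon^{-1},\qquad s'=\epsilon^{-1}t^T. \tag{3.7}$$

**ii) Equality of the invariants.** We claim that for every noncommutative polynomial $w$

$$s\,w(Z)\,t=s'\,w(Z')\,t'. \tag{3.8}$$

Let $\zeta\in\mathbb C^3$ be null and choose $\zeta'$ with $\zeta\times\zeta'=\zeta$. By (3.6), $\{\nu,\zeta\cdot Z\}=-i[\zeta\cdot Z,\zeta'\cdot Z]$. Hence $\mathrm{tr}\,\nu(\zeta\cdot Z)^p=0$ for all $p\ge0$, and the $2\times2$ matrix $Y=s(\zeta\cdot Z)^pt$ is traceless. Its primed counterpart is $\epsilon^{-1}Y^T\epsilon^{-1}=Y$.

Powers of null linear forms span the harmonic polynomials. Any word of length $p$ is therefore a combination of such powers and of terms containing a commutator or $\sum Z_m^2$. By (3.6), the latter reduce to words with fewer $Z$'s, possibly with insertions of $\nu=2ts$. Between $s$ and $t$ these factorize into invariants of lower degree, by the same formula for both solutions. Induction on $p$ proves (3.8).

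**iii) Gauge equivalence.** The columns of the matrices $w(Z)t$ span a subspace $V''\subset V'$, and we claim $V''=V'$. Indeed $V''\otimes\mathbb C^2$ is $M$-invariant, so $(V''\cap V_0)\oplus I(V''\otimes\mathbb C^2)$ is invariant under $A,B$ and contains the images of $t_0,t_1$. Let $\pi$ project onto its orthogonal complement. Tracing the third component of (2.2) against $\pi$ gives

$$|(1-\pi)A\pi|^2+|(1-\pi)B\pi|^2+|(s_0+s_1)\pi|^2=0.$$

So $e^{i\varphi\pi}$ stabilizes the data, and regularity forces $\pi=0$. The same holds for the conjugate solution.

By (3.7) it follows that, for either solution, no nonzero vector is killed by all the $s\,w(Z)$. Together with (3.8), this shows that $G:w(Z)t\mapsto w(Z')t'$ is well defined and invertible. This is the usual uniqueness argument for minimal realizations. We have $M'G=GM$, $Gt=t'$ and $s'G=s$. In the half-integer case the last two relations put $G$ in $GL(V_0)$.

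With $G_1=2I'GJ/a^2$ on $V_1$ we obtain $I'G=G_1I$ and $J'G_1=GJ$. The two solutions thus lie on one complex gauge orbit. Zeros of the real moment map on one complex orbit lie on one unitary orbit [9], so they are related by some $u\in U(V_0)$.

**iv) The real frame.** Conjugating twice, regularity gives $u^*u=1$, so $u$ is symmetric. After a gauge transformation by a symmetric unitary square root of $u$, both $iM_m$ and $\Lambda$ are quaternionic. Two regular solutions with this property can differ only by a real gauge transformation, again by regularity.

Finally, the antiunitary map $\mathcal Jv=\epsilon^{-1}v^*$ anticommutes with $M_m$ and squares to $-1$. On the eigenspace $M_3=Q_i>a^2$ the map $\mathcal J^{-1}M_1/P_i$ is therefore an antiunitary involution. Choose the $g_{i+}$ to be fixed by it, and put $g_{i-}=\mathcal Jg_{i+}$. When $Q_i=a^2$ any orthonormal $g_{i+}$ will do. This gives (3.3) with $g\in Sp(n)$ and completes the proof.

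### 3.3 The Gauge Connection

A point of $X$ is given by (3.2) with $n=1$. We call its radius $r$ and its unit quaternion $\gamma$, and define $P,Q$ from $r$ as above. With $\bar\gamma d\gamma=\theta^me_m$, the EH metric is $|\omega|^2$, where

$$\omega=\frac{r^2}{P}\,dr+r(\theta^1e_1+\theta^2e_2)+\frac Pr\,\theta^3e_3. \tag{3.9}$$

Let $\partial_\mu$ be the frame dual to $\omega^\mu$. Introduce the weights

$$w_0(r_i,r)=\frac{(P_i-P)^2}{2(Q_i+Q)},\qquad w_1=w_2=\frac{Q_i+Q}2,\qquad w_3(r_i,r)=\frac{(P_i+P)^2}{2(Q_i+Q)}, \tag{3.10}$$

and the $n\times n$ matrices

$$K_{\alpha\beta}=\sum_{i,\mu}w_\mu(r_i,r)\,(\bar g_{\alpha i}\gamma)^\mu(\bar g_{\beta i}\gamma)^\mu,\qquad \mathcal K=K+\frac12\sum_m\mathrm{Re}(g\,\Pi_me_mg^\dagger)\,e_m. \tag{3.11}$$

For integer $\kappa$ set $\eta=1$. For half-integer $\kappa$ set $\eta=0$ and, in this subsection, $\Lambda=z$.

*On the dense open set where $\mathcal K$ is invertible, the instanton of a regular solution of (3.5) is*

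$$\mathcal A=\frac1{2H}\sum_\mu y^\dagger\,\mathrm{Im}(\bar e_\mu\omega)\,(\partial_\mu K)\,y,\qquad y=\mathcal K^{-1}\Lambda,\qquad H=\eta+\Lambda^\dagger y. \tag{3.12}$$

This is a curved counterpart of the flat formulae of [10]. To derive it, let $\hat{\mathcal D}^\dagger$ be the square operator formed by the first two columns of (2.3), with $V_0$ replaced by $V'$ and the links read off from $I,J$. For integer $\kappa$, $\mathcal D^\dagger=(\hat{\mathcal D}^\dagger,\Lambda)$. For half-integer $\kappa$, $\mathcal D^\dagger$ is $\hat{\mathcal D}^\dagger$ with the rows $S\otimes z$ deleted.

Direct multiplication gives $\hat{\mathcal D}^\dagger\hat{\mathcal D}=\hat\Delta-\frac14\sum_m\sigma_m\otimes\mathrm{tr}_2M_m$. The last term is constant, acts on $V'$, and equals $\mathcal K-K$. For $\phi=(\phi_0,\phi_1)\in V'\oplus\mathrm{Hom}(R_1,V_1)$ one has

$$2\langle\phi,\hat\Delta\phi\rangle=|I\phi_0-\phi_1I_x|^2+|J^\dagger\phi_0-\phi_1J_x^\dagger|^2+|I^\dagger\phi_1-\phi_0I_x^\dagger|^2+|J\phi_1-\phi_0J_x|^2. \tag{3.13}$$

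Insert (3.2), put $h_i=\sum_\alpha\phi_{0\alpha}\bar g_{\alpha i}\gamma$, and minimize over $\phi_1$ with the identity (A.1). The minimum is $2\phi_0^\dagger K\phi_0$. So $K$ is the Schur complement of $\hat\Delta$ on $V'$, and $\mathcal K$ is that of $\hat{\mathcal D}^\dagger\hat{\mathcal D}$. The latter is invertible for large $r$, and hence on a dense open set by analyticity.

Put $\hat y=(\hat{\mathcal D}^\dagger\hat{\mathcal D})^{-1}\Lambda$ and $u=\hat{\mathcal D}\hat y$. The $V'$ component of $\hat y$ is $y$. An orthonormal frame of $\mathrm{Ker}\,\mathcal D^\dagger$ is $H^{-1/2}(u;-1)$ for integer $\kappa$, and $H^{-1/2}u$ otherwise. Thus $H\mathcal A(v)$ is the antihermitean part of

$$u^\dagger\nabla_vu=-\hat y^\dagger Y(v)\hat y,\qquad Y(v)=(\nabla_v\hat{\mathcal D}^\dagger)\hat{\mathcal D}.$$

We have $Y+Y^\dagger=\nabla_v\hat\Delta$. The appendix shows that $Y(\mathcal I_mv)=e_mY(v)$, where the complex structures act by $\omega(\mathcal I_mv)=\omega(v)\bar e_m$. Expanding $Y$ in the $e_\mu$, these two relations give

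$$2Y(v)=\nabla_v\hat\Delta-\sum_me_m\nabla_{\mathcal I_mv}\hat\Delta. \tag{3.14}$$

The first term is hermitean and drops out. Now write $\hat y=Cy$, where $C=(1;-\hat\Delta_{11}^{-1}\hat\Delta_{10})$ commutes with the $e_m$. Since $\hat\Delta C=(K;0)$ and $\nabla C$ has no $V'$ component, $C^\dagger(\nabla\hat\Delta)C=dK$. Finally $\sum_me_m\partial_{\mathcal I_mv}=\sum_\mu\mathrm{Im}(\bar e_\mu\omega(v))\partial_\mu$, and (3.12) follows.

The same computation decides regularity. Let $\rho_1,\dots,\rho_k\in\mathbb H^{k+1}$ be the rows of $(g,\psi)$ for integer $\kappa$, and the first $k$ rows of $g$ otherwise.

*If the $r_i$ are distinct and exceed $a$, the data are regular unless a nonzero real combination of the $\rho_\alpha$ is supported on a single column of $g$.*

Indeed $\Delta(x)$ is singular exactly when the real matrix $K+\frac12\mathrm{Re}\,\psi\psi^\dagger$, restricted to $\mathbb R^k$, has a null vector $\phi_0$. By (3.10) this requires $\sum\phi_{0\alpha}\psi_\alpha=0$, and each nonzero $h_i$ must be real with $r=r_i$. Only one $i$ can qualify. Conversely, a combination supported on column $i$ gives a null vector at $r=r_i$, with $\gamma$ its normalized entry.

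## 4 SU(2) Gauge Instantons on the EH Manifold

### 4.1 SU(2) Gauge Bundles with $c_2(\mathcal E)\le 7/2$

For half-integer $\kappa$ put $\Pi_0=1$. For integer $\kappa$ put $\Pi_0=\mathrm{diag}(1,\dots,1,0)$, and extend each $\Pi_m$ by a last diagonal entry 1. Apart from the normalization $\rho_\beta\Pi_0\rho_\beta^\dagger=1$, unitarity of $g$ and equations (3.5) together state that

$$\rho_\beta\ \perp\ e_\mu\rho_\alpha\Pi_0,\ \ \rho_\alpha\Pi_me_m\qquad(\alpha<\beta;\ \ \mu=0,\dots,3;\ \ m=1,2,3) \tag{4.1}$$

in the Euclidean space $\mathbb H^{k+1}=\mathbb R^{4k+4}$. Given the earlier rows, these are $7(\beta-1)$ real *linear* conditions on $\rho_\beta$. For $k\le3$ there are fewer conditions than unknowns, since $7(k-1)<4k+4$.

Choose arbitrary radii $r_i\geq a$ and vectors $\xi_\beta\in\mathbb H^{k+1}$. Let $C_\beta$ be the real matrix whose columns are the vectors on the right of (4.1), with dependent ones omitted. Define successively

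$$\rho_1=\xi_1,\qquad \rho_\beta=\xi_\beta-C_\beta(C_\beta^TC_\beta)^{-1}C_\beta^T\xi_\beta, \tag{4.2}$$

and normalize each row. For half-integer $\kappa$, complete $g$ by any unit row that is quaternionically orthogonal to the others.

*For $\kappa\le7/2$, formulae (4.2) and (3.12) give every framed $SU(2)$ instanton on the EH manifold. A generic choice of the $r_i$ and $\xi_\beta$ gives a regular solution, and these solutions depend effectively on all $8\kappa$ moduli.*

Completeness follows from section 3.2, because every solution is reproduced by taking $\xi_\beta=\rho_\beta$. For the second assertion we need the $7(\beta-1)$ vectors to be independent, the rows to have nonzero norm, and the criterion of section 3.3 to hold. These are Zariski-open conditions on an irreducible parameter space, so one example for each $k$ suffices.

Take distinct $r_i>a$, and a row $x$ with exactly two nonzero entries. A linear relation among its seven vectors reads

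$$q\,x_i\,(\Pi_0)_{ii}+x_i\sum_mc_m(\Pi_m)_{ii}\,e_m=0,\qquad q\in\mathbb H,\quad c\in\mathbb R^3.$$

If both entries belong to $g$, then $|q|^2=(c_1^2+c_2^2)P_i^2+c_3^2Q_i^2$ for two different radii, which forces $c=q=0$. If one entry belongs to $\psi$, it gives $c=0$ directly, and then $q=0$. So the seven vectors are independent, and their orthogonal complement in $\mathbb H^2$ is spanned by one vector $x'$. It is not proportional to $x$, because it is orthogonal to $x\Pi_0$.

Let $\tilde x$ be a second such row, on columns 3 and 4. The examples are

$$k=1:\ x;\qquad k=2:\ (x,0),\ (x',1);\qquad k=3:\ (x,0),\ (0,\tilde x),\ (x',\tilde x').$$

In each case (4.1) holds with maximal rank and the norms are nonzero. Every nonzero real combination of the rows has at least two nonzero entries, so the data are regular. For $k=0$ there is nothing to check.

For distinct $r_i>a$, the triple (3.3) fixes $(r_i,g)$ up to permutations and signs of the columns. The effective parameters are therefore:

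| $\kappa$ | 1/2 | 1 | 3/2 | 2 | 5/2 | 3 | 7/2 |
|---|---|---|---|---|---|---|---|
| radii | 1 | 1 | 2 | 2 | 3 | 3 | 4 |
| rows | 3 | 7 | 7+3 | 11+4 | 11+4+3 | 15+8+1 | 15+8+1+3 |
| minus $\dim O(k)$ | 0 | 0 | 0 | 1 | 1 | 3 | 3 |
| total | 4 | 8 | 12 | 16 | 20 | 24 | 28 |

Real rescalings of the rows cancel in (3.12), so the normalization can be omitted there. The generic connection is then a rational function of $P_i$, $Q_i$ and the free rows. For $\kappa=2,5/2,3,7/2$ the harmonic ansatz has at most $13,17,18,22$ framed parameters, so the generic solution is not of that form.

### 4.2 SU(2) Gauge Bundle with $c_2(\mathcal E)=3/2$

Here $k=1$ and (3.5) is empty. By the cosine–sine decomposition, every $g\in Sp(2)$ has the form

$$g=\begin{pmatrix}1&0\\0&q\end{pmatrix}\begin{pmatrix}\cos\vartheta&-\sin\vartheta\\ \sin\vartheta&\cos\vartheta\end{pmatrix}\begin{pmatrix}\gamma_1&0\\0&\gamma_2\end{pmatrix}$$

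with unit quaternions $q,\gamma_1,\gamma_2$. The factor $q$ rotates $W_1$ and changes only the framing. For $q=1$ we have $\mathcal K=K$, and (3.12) reduces to

$$\mathcal A=-\frac12\sum_\mu\mathrm{Im}(\bar e_\mu\omega)\,\partial_\mu\log H,\qquad H=\frac{\sin^2\vartheta}{K_1}+\frac{\cos^2\vartheta}{K_2}, \tag{4.3}$$

where $K_i=\sum_\mu w_\mu(r_i,r)\big((\bar\gamma_i\gamma)^\mu\big)^2$. The data are regular unless $M_m$ is block diagonal, that is, unless $\sin2\vartheta=0$ or the points $x_i=(r_i,\gamma_i)$ coincide.

A connection of the form (4.3) is self-dual exactly when $H$ is harmonic [3]. The case $n=1$ therefore shows that $1/K_i$ is harmonic away from $x_i$. It decays at infinity, and $K_i$ behaves near $x_i$ as the squared distance. Hence $1/K_i$ is a multiple of Page's scalar propagator [11].

*Every instanton with $\kappa=3/2$ on the smooth EH manifold is thus given by the two-pole ansatz,* as the parameter count in [3] suggested.

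## 5 SU(2) Gauge Instantons on Multicenter Spaces

Let $N\ge2$ and the centers be arbitrary. For $\kappa=2$ the $b_j$ form a chain of $N$ links between copies of $\mathbb C^2$. The same is true for $\kappa=2-1/N$, if we absorb $(t_1,s_1)$ and $(t_{N-1},s_{N-1})$ into the end links. The extended links are $((A_1;s_1),(B_1,-t_1))$ and $((A_N,t_{N-1}),(B_N;s_{N-1}))$. The ends of the chain are then $V_0\oplus W_1$ and $V_0\oplus W_{N-1}$.

The equations at the inner nodes say that the two definitions

$$\mathcal T_{j-1}=T^L(b_j)+p_j,\qquad \mathcal T_j=T^R(b_j)+p_j \tag{5.1}$$

agree. This is an inhomogeneous relative of the discrete Nahm equation, for which Ward found an elliptic solution at charge two [12]. The elliptic functions below are those familiar from charge-two calorons [13].

### 5.1 The Chain of Links

A link between two copies of $\mathbb C^2$ is an element of $\mathbb H\otimes_{\mathbb R}S=\mathbb R^4\otimes\mathbb R^4$. Its real singular value decomposition shows that, after gauge transformations at its two ends and a rotation of $S$,

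$$b=\sum_\mu c_\mu\,e_\mu\otimes e_\mu\chi,\qquad c_\mu\in\mathbb R,\quad \chi\in S,\quad|\chi|=1. \tag{5.2}$$

Write $\tau_m$ for the Pauli matrices on gauge indices, and $\hat\chi_m=\chi^\dagger\sigma_m\chi$. Inserting (5.2) in (2.1) gives, with no sum over $m$,

$$T^L_m=\ell_m\hat\chi_m-f_m\tau_m,\qquad T^R_m=\ell_m\hat\chi_m-f'_m\tau_m, \tag{5.3}$$

$$\ell_1=c_0^2+c_1^2-c_2^2-c_3^2,\qquad f_1=2(c_0c_1+c_2c_3),\qquad f'_1=2(c_0c_1-c_2c_3),$$

and cyclically in $1,2,3$. Put $d_0=c_0-c_1-c_2-c_3$ and $d_m=c_0+c_1+c_2+c_3-2c_m$. Then, again cyclically,

$$\ell_1+f_1=d_2d_3,\qquad \ell_1-f_1=d_0d_1,\qquad 4f'_1=d_2^2+d_3^2-d_0^2-d_1^2. \tag{5.4}$$

It follows that $\ell_m^2-f_m^2=d_0d_1d_2d_3$ for every $m$, and that

$$(\ell_1^2-f_1^2)\,f'_1=f_1\ell_2\ell_3-\ell_1f_2f_3. \tag{5.5}$$

By (5.3), $\mathcal T_j=p_*-F_j\tau$, where $p_*\in\mathbb R^3$ is independent of $j$ and $F_j$ is a real $3\times3$ matrix. Since $f_m^2-f_m'^2=16c_0c_1c_2c_3$, the matrices $F_jF_j^T$ differ by multiples of the identity. We call a solution *generic* if their eigenvalues are distinct.

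In that case we use their common eigenframe as axes of $\mathbb R^3$, ordered so that $f_1^2<f_2^2<f_3^2$. Signed permutations of the axes, performed also on the gauge indices, preserve the form (5.2). All links therefore take that form in the same frame.

Left multiplication of $b$ by $e_m$ preserves (5.2) and reverses two of the $f$'s. Right multiplication preserves (5.2) and $f$, and reverses two of the $\ell$'s. We use this freedom to make $f_2,f_3,\ell_2,\ell_3$ positive. Then there are constants $D>0$ and $0<\mathsf k<1$, common to all links, such that $f=f(u)$ and $\ell=f(\delta)$, where

$$f(u)=D\,(\mathrm{cs},\mathrm{ds},\mathrm{ns})(Du,\mathsf k),\qquad 0<u,\delta<2\Omega. \tag{5.6}$$

Here $D\Omega$ is the complete elliptic integral of modulus $\mathsf k$. The function $f_1$ decreases from $+\infty$ to $-\infty$ on this interval. Under $u\to2\Omega-u$ it changes sign, while $f_2$ and $f_3$ are unchanged.

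Let $S_m=f_m(u)+f_m(\delta)$. By (5.4), positivity of $S_2$ and $S_3$ forces $S_1>0$, which means $u+\delta<2\Omega$. Conversely, this inequality gives the real solution

$$d_m=\frac{\sqrt{S_1S_2S_3}}{S_m},\qquad d_0=\frac{f_1(\delta)^2-f_1(u)^2}{\sqrt{S_1S_2S_3}}, \tag{5.7}$$

which is unique up to a sign that can be absorbed in $\chi$. Equation (5.5) is the addition theorem for (5.6) [14]. So $f'=f(u+\delta)$, the case $u=\delta$ following by continuity.

A rotation preserving a matrix of rank at least two is trivial. Neighbouring links therefore share their gauge frame, up to a phase that we absorb in $\chi$. The general generic chain is now as follows.

* Choose $p_*$, the axes, $D$ and $\mathsf k$. These are eight parameters.
* For each center find $\delta_j$ and $\chi_j$ with
$$(p_*-p_j)_m=f_m(\delta_j)\,\hat\chi_{j,m}. \tag{5.8}$$
Thus $\delta_j$ labels the confocal ellipsoid through $p_j$. It is fixed up to $\delta_j\to2\Omega-\delta_j$.
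* Put $u_j=u_0+\delta_1+\dots+\delta_j$, with $0<u_0$ and $u_N<2\Omega$. Build $b_j$ from (5.2) and (5.7) with $(u,\delta)=(u_{j-1},\delta_j)$. Then $F_j=\mathrm{diag}\,f(u_j)$.

It remains to impose the equation on $V_0$. *For both bundles it forces*

$$u_0=\Omega-\frac12\sum_j\delta_j,\qquad \sum_j\delta_j<2\Omega. \tag{5.9}$$

We prove this, and complete the solution, in the next two subsections.

### 5.2 SU(2) Gauge Bundle with $c_2(\mathcal E)=2-1/N$

Let $z_L$ and $z_R$ be the unit vectors representing $V_0$ at the two ends, with $\hat z=z^\dagger\tau z$. The equation on $V_0$ is $F_0\hat z_L=F_N\hat z_R$. Distinct confocal ellipsoids are disjoint and $u_N>u_0$, so $u_N=2\Omega-u_0$. This is (5.9).

The equation is then solved by an arbitrary unit vector $\hat z_L$ and by $\hat z_R=\mathrm{diag}(-1,1,1)\hat z_L$. The $\chi_j$ and the bases at the two ends carry $N+2$ independent phases, of which $N$ are gauge. The total is $8+2+2=12$ parameters.

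### 5.3 SU(2) Gauge Bundle with $c_2(\mathcal E)=2$

The two ends are now identified by an element of $U(2)$, with image $O\in SO(3)$. The equation on $V_0$ is

$$T^L(\Lambda)=-F_\Lambda\tau,\qquad F_\Lambda=F_NO-F_0. \tag{5.10}$$

Since $\Lambda$ is itself a $2\times2$ link with traceless moment map, one of its $\ell_m$ vanishes by (5.3). If $\ell_1=0$, its coefficients obey $f_2f_3=2(c_0^2+c_1^2)f_1$. Hence $\det F_\Lambda\ge0$.

Suppose $u_0+u_N<2\Omega$. Then $\det F_0>0$ and $\|F_0^{-1}F_N\|<1$, so $\det F_\Lambda<0$. Suppose instead $u_0+u_N>2\Omega$. Then $\det F_N<0$ and $\|F_N^{-1}F_0\|<1$, with the same conclusion. Both cases are excluded, and (5.9) follows.

Now $F_NO=F_0O'$, where $O'$ is orthogonal with eigenvalues $-1,e^{\pm i\varphi}$. Then $\det F_\Lambda=-2|e^{i\varphi}-1|^2\det F_0$, so $\varphi=0$. Thus $O'=1-2\hat z\hat z^T$ for a unit vector $\hat z$, and

$$O=\mathrm{diag}(-1,1,1)\,(1-2\hat z\hat z^T),\qquad T^L_m(\Lambda)=2(F_0\hat z)_m\,\hat z\cdot\tau.$$

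Choose a basis of $V_0$ in which $\hat z\cdot\tau=\tau_2$. The positive semidefinite matrix $2\Lambda\Lambda^\dagger$ has rank at most two. It splits into the blocks $\Sigma\pm2|F_0\hat z|\tau_2$, where $\Sigma$ is the trace of $\Lambda\Lambda^\dagger$ over $S$. Neither block can vanish, since the other would then be indefinite. So both have zero determinant, which makes $\Sigma$ real.

Hence $\Lambda\Lambda^\dagger$ is quaternionic, and so is $\Lambda$ after an overall gauge phase. The general solution is

$$\Lambda_1=\Big(c+\sum_m(F_0\hat z)_me_m\Big)\frac{\Lambda_2}{|\Lambda_2|^2},\qquad c\in\mathbb R,\quad \Lambda_2\in\mathbb H\setminus\{0\}. \tag{5.11}$$

One phase of the $\chi_j$ survives gauge fixing. With $\hat z$, $c$ and $\Lambda_2$, the total is $8+1+2+5=16$ parameters.

### 5.4 Regularity and Completeness

*All the solutions of sections 5.2 and 5.3 are regular, and they fill a dense open subset of the moduli space.*

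A gauge transformation that fixes one of them commutes with each $\mathcal T_j$, and so is a scalar at each node. The scalars agree because the links are nonzero, and the framing forces them to be 1. This proves regularity.

We have shown that every generic solution is on the list. Generic solutions exist for any centers: as $D\to0$ we may take $\delta_j\to1/|p_*-p_j|$, while $\Omega\to\infty$.

Finally, in a generic complex structure the regular data are the simple representations of a deformed preprojective algebra, with the framing treated as an extra vertex. When such representations exist, they form an irreducible variety ([15], Theorem 1.2). The moduli space is therefore a connected analytic manifold. The discriminant of $F_0F_0^T$ is analytic on it and not identically zero, which proves density.

## 6 Moduli Spaces of Instantons on the EH Manifold

*For every $\kappa$, the metric on the framed moduli space is, up to a constant factor,*

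$$ds^2=\min_{\Xi\in so(k)}\Big\{\sum_i\frac{dP_i^2}{4Q_i}+\sum_{i,j,\mu}w_\mu(r_i,r_j)\,|\Theta_{ij}^\mu|^2+|d\psi-\Xi\psi|^2\Big\},\qquad \Theta=g^\dagger(dg-\Xi g), \tag{6.1}$$

*restricted to solutions of (3.5).*

To prove this, start from the flat metric $|dI|^2+|dJ|^2+|d\Lambda|^2$ and minimize over infinitesimal gauge transformations. Let $\Xi\in u(V_0)$ and $\Phi\in u(V_1)$ be their parameters. By (3.2), the radial variations give $\sum_i[(d\lambda_i^+)^2+(d\lambda_i^-)^2]$, the first term of (6.1).

For $i<j$, the terms involving the block $\Theta_{ij}$ and the entry $\Phi_{ij}$ form the left side of (A.1), with $h=\Theta_{ij}$ and $\phi=\Phi_{ij}$. The diagonal terms give half of the same expression. This proves (6.1) with $u(k)$ in place of $so(k)$.

The variations of quaternionic data have real components $\Theta^\mu_{ij}$ and $d\psi^\mu_\alpha$. The imaginary symmetric part of $\Xi$ contributes only imaginary components. It therefore decouples and can be set to zero at the minimum.

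For $\kappa=3/2$ there is neither a constraint nor a minimization. With $\Theta=g^\dagger dg$ the Maurer–Cartan form of $Sp(2)$, the twelve-dimensional metric is

$$\begin{aligned}ds^2={}&\sum_{i=1}^2\Big[\frac{r_i^4\,dr_i^2}{P_i^2}+r_i^2\big((\Theta^1_{ii})^2+(\Theta^2_{ii})^2\big)+\frac{P_i^2}{r_i^2}(\Theta^3_{ii})^2\Big]\\&+\frac{(P_1-P_2)^2(\Theta^0_{12})^2+(P_1+P_2)^2(\Theta^3_{12})^2}{r_1^2+r_2^2}+(r_1^2+r_2^2)\big((\Theta^1_{12})^2+(\Theta^2_{12})^2\big).\end{aligned} \tag{6.2}$$

It is locally invariant under all of $Sp(2)$. Only the subgroup $Sp(1)\times Sp(1)$ is visible as rotations of $X$ and of the framing.

The global structure can also be read off from (3.3). For $g\in Sp(n)$ the positive eigenspace of $M_3$ is a Lagrangian subspace of $\mathbb C^{2n}$, and $M_1-iM_2$ defines a symmetric bilinear form on it. Every such form occurs, by Takagi's factorization. The quaternionic triples thus make up the cotangent bundle of the Lagrangian Grassmannian $Sp(n)/U(n)$.

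For $\kappa=3/2$ the residual group $O(1)$ acts as $\mathrm{diag}(-1,1)$. Its fixed points are the block diagonal triples, which are exactly the nonregular data and form a copy of $X\times X$. Therefore

$$\mathcal M_{3/2}=\Big(T^*\big(Sp(2)/U(2)\big)\setminus(X\times X)\Big)\Big/\mathbb Z_2. \tag{6.3}$$

Invariant hyper-Kähler metrics on such cotangent bundles were constructed in [16]. The new statement is that one of them is the $L^2$ metric on the deformations of the spin connection of the EH manifold.

## 7 Conclusions

We have extended the complete explicit solution for $SU(2)$ instantons on the smooth EH manifold from $\kappa\le1$ to $\kappa\le7/2$. The normal form (3.5), the connection (3.12) and the metric (6.1) hold at every charge. On every multicenter space we have also obtained the generic solution of the KN equations for $\kappa=2-1/N$ and $\kappa=2$.

The linear method stops at $\kappa=4$, where the fourth row would have to satisfy 21 conditions in $\mathbb R^{20}$. We have not solved (3.5) from that charge on. Nor have we treated the spaces of type D and E, or the other holonomies that occur for $N>2$.

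## A Appendix

**A minimization identity.** Let $h=h^\mu e_\mu$ with $h^\mu\in\mathbb C$, and denote its matrix entries by $h_{\pm\pm}$. For two radii $r_1,r_2$,

$$\begin{aligned}&\min_{\phi\in\mathbb C}\sum_\pm\Big(|\lambda_1^\pm h_{\pm\pm}-\lambda_2^\pm\phi|^2+|\lambda_2^\pm h_{\pm\pm}-\lambda_1^\pm\phi|^2\Big)+\frac{Q_1+Q_2}2\big(|h_{+-}|^2+|h_{-+}|^2\big)\\&\qquad=2\sum_\mu w_\mu(r_1,r_2)\,|h^\mu|^2,\end{aligned} \tag{A.1}$$

where the sum on the left runs over $h_{++}$ and $h_{--}$. In (3.13) and in section 6, the coefficient of the off-diagonal entries arises as $(\lambda_1^\pm)^2+(\lambda_2^\mp)^2=(Q_1+Q_2)/2$.

To prove (A.1), put $\Sigma=Q_1+Q_2$ and $c_\pm=\lambda_1^+\lambda_2^+\pm\lambda_1^-\lambda_2^-$. Since $h_{++}=h^0-ih^3$ and $h_{--}=h^0+ih^3$, the minimum equals

$$\Big(\frac\Sigma2+a^2\Big)|h^0-ih^3|^2+\Big(\frac\Sigma2-a^2\Big)|h^0+ih^3|^2-\frac4\Sigma\,|c_+h^0-ic_-h^3|^2.$$

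The mixed terms cancel because $2c_+c_-=a^2\Sigma$. Since $2c_\pm^2=Q_1Q_2+a^4\pm P_1P_2$, the coefficients of $|h^0|^2$ and $|h^3|^2$ are $(P_1\mp P_2)^2/\Sigma$. Finally $|h_{+-}|^2+|h_{-+}|^2=2(|h^1|^2+|h^2|^2)$.

**The EH frame.** Arrange a point of $X$ as $\xi=(I_x^\dagger,J_x)=\gamma\,\mathrm{diag}(\lambda^+,\lambda^-)$. Its covariant derivative is $d\xi$ with the component along the gauge direction $i\xi$ removed. We use $d\lambda^\pm=\lambda^\mp r\,dr/P$, and the fact that $e_1$ and $e_2$ interchange the diagonal entries. This gives

$$\nabla\xi=\frac1r\,\gamma\,\mathrm{diag}(\lambda^-,\lambda^+)\,\omega,$$

with $\omega$ as in (3.9). Its squared norm is $|\omega|^2$, the EH metric.

By (2.3), left multiplication of $\nabla\hat{\mathcal D}^\dagger$ by $e_3$ multiplies $(\nabla A_x,\nabla B_x)$ by $-i$. Left multiplication by $e_2$ sends this pair to $(-\nabla B_x^\dagger,\nabla A_x^\dagger)$. By (3.1), these operations are $\nabla\xi\to\nabla\xi\,\bar e_3$ and $\nabla\xi\to\nabla\xi\,\bar e_2$. Hence $e_m\nabla_v\hat{\mathcal D}^\dagger=\nabla_{\mathcal I_mv}\hat{\mathcal D}^\dagger$ with $\omega(\mathcal I_mv)=\omega(v)\bar e_m$, as used in (3.14).

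## References

[1] P.B. Kronheimer, J. Diff. Geom. **29** (1989) 665.

[2] P.B. Kronheimer and H. Nakajima, Math. Ann. **288** (1990) 263.

[3] M. Bianchi, F. Fucito, G.C. Rossi and M. Martellini, Nucl. Phys. **B473** (1996) 367, hep-th/9601162.

[4] G. Etesi and T. Hausel, hep-th/0207196; G. Etesi, hep-th/0303146.

[5] M.M. Anber, arXiv:2610.00486.

[6] N. Christ, E. Weinberg and N. Stanton, Phys. Rev. **D18** (1978) 2013; V.E. Korepin and S.L. Shatashvili, Math. USSR Izv. **24** (1985) 307.

[7] H. Nakajima, arXiv:1801.06286 and arXiv:2510.13007.

[8] Y. Li, arXiv:1801.06071; see also A. Henderson and A. Licata, arXiv:1309.0572.

[9] G. Kempf and L. Ness, Lecture Notes in Math. **732** (1979) 233.

[10] E. Corrigan, D. Fairlie, P. Goddard and S. Templeton, Nucl. Phys. **B140** (1978) 31; T.C. Kraan and P. van Baal, Nucl. Phys. **B533** (1998) 627.

[11] D. Page, Phys. Lett. **85B** (1979) 369.

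[12] P. Braam and D. Austin, Nonlinearity **3** (1990) 809; R.S. Ward, solv-int/9811012.

[13] F. Bruckmann, D. Nógrádi and P. van Baal, hep-th/0404210.

[14] B.C. Carlson, J. Math. Anal. Appl. **299** (2004) 242.

[15] W. Crawley-Boevey, Compositio Math. **126** (2001) 257.

[16] O. Biquard and P. Gauduchon, in *Geometry and Physics (Aarhus, 1995)*, Dekker (1997) 287; A. Dancer and R. Szőke, Quart. J. Math. **48** (1997) 27.
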